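\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\cupl}{cl}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\im}{im}

\title{Cup length and the Rouquier dimension of cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Hanlon, Hicks and Lazarev that the cup length of a manifold bounds from below the Rouquier dimension of the wrapped Fukaya category of its cotangent bundle. We prove a corrected bound and, over an uncountable field, determine the closed simply connected manifolds for which this dimension is one.
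\end{abstract}

\maketitle

\section{Introduction}

In \cite{Rouquier}, Rouquier defined the dimension of a triangulated category as the number of cones needed to build every object from a well chosen generator. Bai and C\^ot\'e \cite{BC} brought this invariant into symplectic topology, where it bounds from below the number of critical points of a Lefschetz fibration. The basic example is the cotangent bundle of a closed manifold $M$. By work of Abouzaid \cite{Abouzaid1, Abouzaid2}, its split-closed wrapped Fukaya category over a field $k$ is the category $\mcc(M)$ of perfect modules over $C_*(\Omega M; k)$, the chains on the based loop space. The bound $\Rdim \mcc(M) \leq \dim M$ was obtained in \cite{BC, FH}. Hanlon, Hicks and Lazarev \cite{HHL} improved it to $\Rdim \mcc(M) \leq \cat M$, where $\cat$ is the normalized Lusternik--Schnirelmann category.

Lower bounds are harder to find, since they must hold for all generators at once. Those in \cite{BC} apply in special circumstances. It is shown in \cite{FH, HHL} that one particular generator, the cotangent fiber, has generation time at least the cup length $\cupl_k(M)$ of $H^*(M;k)$. Hanlon, Hicks and Lazarev conjectured \cite[\S 1.2]{HHL} that no generator does better, that is,
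\begin{equation}\label{eq:conj}
\cupl_k(M) \leq \Rdim \mcc(M)
\end{equation}
for every manifold $M$ and every field $k$. Our first result is that this fails over every field, by an arbitrary amount.

\begin{thm}\label{thm:pairs}
Let $k$ be a field and let $1 \leq a \leq b$. The manifold $M = \CP^{b-a+1} \times (S^2)^{a-1}$ satisfies $\Rdim \mcc(M) = a$ and $\cupl_k(M) = b$.
\end{thm}

The upper bound is elementary. It comes from Koszul duality and a filtered form of the familiar argument that an algebra of finite representation type has derived dimension at most one (see \cite{Oppermann}). The same method shows that, for $k = \C$, every smooth complex projective complete intersection of dimension at least three violates \eqref{eq:conj}.

In these examples the cup length comes from high powers of one class. The conjecture becomes true in characteristic zero once such powers are excluded. We deduce this from the behavior of Rouquier dimension under maps of nonzero degree.

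\begin{thm}\label{thm:lower}
Let $M$ be a connected finite complex.
\begin{itemize}
\item[i)] If $N$ is a closed connected $k$-oriented $n$-manifold and $f : M \to N$ is nonzero on $H_n(-;k)$, then $\Rdim \mcc(M) \geq \Rdim \mcc(N)$.
\item[ii)] Suppose $k$ has characteristic zero. If $\alpha_1, \ldots, \alpha_d \in H^{>0}(M;\Q)$ are homogeneous classes with $\alpha_i^2 = 0$ for all $i$ and $\alpha_1 \cdots \alpha_d \neq 0$, then $\Rdim \mcc(M) \geq d$.
\end{itemize}
\end{thm}

There is no assumption on the fundamental group here. In particular, in characteristic zero \eqref{eq:conj} holds for the cup length of the classes of odd degree. The bound in ii) is attained by all the manifolds of Theorem \ref{thm:pairs}. Together with the bounds of \cite[\S 1.1]{HHL}, it shows that, for a closed manifold $M$ as in ii), every Lefschetz fibration on $T^*M$ has at least $d+1$ critical values.

Our last result identifies the manifolds for which the dimension is as small as possible.

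\begin{thm}\label{thm:one}
Let $k$ be an uncountable field and $M$ a closed simply connected manifold of positive dimension. Then $\Rdim \mcc(M) = 1$ if the algebra $H^*(M;k)$ is generated by one element, and $\Rdim \mcc(M) \geq 2$ otherwise.
\end{thm}

The second assertion does not follow from Theorem \ref{thm:lower} ii), as $\CP^2 \# \CP^2$ shows. The lower bounds of \cite{BIKO, Letz} require a noetherian central action, and so are unavailable when $H_*(\Omega M;k)$ grows exponentially. We instead construct one ghost map from a general deformation of a module with two cells, and a second from a Postnikov truncation. Poincar\'e duality shows that their composite is nonzero. We do not know whether the second assertion holds over countable fields.

\section{Constructions with local systems}

This section collects the facts about modules over $C_*(\Omega M;k)$ that we need. After fixing notation, we draw two consequences of Poincar\'e duality, describe $\mcc(M)$ in terms of cohomology when $M$ is formal, and record a property of truncations.

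\subsection{Basic notions}

Throughout, $k$ is a field and $M$ is a connected finite complex. We write $R = R_M = C_*(\Omega M;k)$ and let $\mcd(M)$ be the derived category of left DG $R$-modules. These are graded homologically, $\Sigma$ is the shift which raises degrees, and $[X,Y]$ is the space of morphisms in $\mcd(M)$. The subcategory $\mcc(M)$ of compact objects consists of the perfect modules, that is, the retracts of finitely generated semifree modules.

We use the standard identification of DG $R$-modules with local systems of chain complexes on $M$, which supplies a tensor product over $k$. Its unit is the constant system $k$, which is perfect because $M$ is finite. For a local system $L$ one has
\begin{equation*}
H^i(M;L) = [k, \Sigma^i L], \qquad H_i(M;L) = H_i(k \otimes^{\mathbf{L}}_R L).
\end{equation*}
A map $f : M \to N$ gives a restriction functor $f^*$ with left adjoint $f_! = R_N \otimes^{\mathbf{L}}_{R_M} -$. The functor $f_!$ preserves perfect modules, and $H_*(N; f_! L) = H_*(M;L)$. The projection formula identifies the counit $f_! f^* X \to X$ with
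\begin{equation}\label{eq:proj}
\epsilon \otimes 1 : (f_! k) \otimes X \to X,
\end{equation}
where $\epsilon : f_! k \to k$ is the counit at $k$.

Suppose now that $M$ is simply connected. Then $H_0(R) = k$ and the numbers
\begin{equation*}
b_j = \dim H_j(R)
\end{equation*}
are finite. Hence $[X,Y]$ is finite dimensional for perfect $X$ and $Y$. We call a module $F$ \emph{finite} if $H_*(F)$ has finite total dimension. Its Postnikov tower presents a finite module as an iterated extension of modules $\Sigma^s k$, where $\Sigma^s k$ occurs $\dim H_s(F)$ times. In particular, finite modules are perfect.

\subsection{Poincar\'e duality}

Let $N$ be a closed connected $k$-oriented $n$-manifold. Poincar\'e duality holds for local systems of chain complexes \cite{Klein, DGI}: there is an isomorphism
\begin{equation}\label{eq:PD}
[k, L] \cong H_n(N;L),
\end{equation}
natural in $L \in \mcd(N)$. Our first use of it is a version of the classical transfer argument for maps of nonzero degree.

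\begin{lem}\label{lem:dense}
Suppose $f : M \to N$ is nonzero on $H_n(-;k)$. Then every $X \in \mcc(N)$ is a retract of $f_! X'$ for some $X' \in \mcc(M)$.
\end{lem}

\begin{proof}
Under \eqref{eq:PD}, composition with $\epsilon$ is the map $f_* : H_n(M;k) \to H_n(N;k) = k$. This is surjective, so $\epsilon$ has a section. By \eqref{eq:proj}, the counit $f_! f^* X \to X$ has a section $s$ as well. Write $f^* X$ as a filtered homotopy colimit of perfect modules $X_\lambda$. Since $f_!$ preserves colimits and $X$ is compact, $s$ factors through some $f_! X_\lambda$. Thus $X$ is a retract of $f_! X_\lambda$.
\end{proof}

The second use is a bound on maps out of finite modules.

\begin{lem}\label{lem:finite}
Let $M$ be a closed simply connected $n$-manifold and $F$ a finite module. Then $\dim [F, \Sigma^i R] \leq \dim H_{i-n}(F)$ for all $i$. In particular, if $Y$ is perfect then $[F, \Sigma^i Y] = 0$ for all but finitely many $i$.
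\end{lem}

\begin{proof}
We have $k \otimes_R^{\mathbf{L}} R = k$. So by \eqref{eq:PD}, the space $[\Sigma^s k, \Sigma^i R]$ is $k$ if $s = i - n$ and is zero otherwise. The inequality follows by induction on the Postnikov tower of $F$. The last statement follows by induction on the number of cells of $Y$.
\end{proof}

\subsection{Koszul duality}

Let $M$ be simply connected and $A = C^*(M;k)$. Then $\RHom_R(k,k) \simeq A$ and, by the Eilenberg--Moore theorem, the natural map $R \to \RHom_A(k,k)$ is a quasi-isomorphism \cite[\S 4]{DGI}. Hence $\RHom_R(-,k)$ is an equivalence from $\mcc(M)^{op}$ to the thick subcategory generated by $k$ in the derived category of $A$.

Write $H = H^*(M;k)$, with zero differential, and $\mfm = H^{>0}$. Modules over $H$ are graded cohomologically. We say that $M$ is \emph{$k$-formal} if $A$ and $H$ are quasi-isomorphic as associative DG algebras.

\begin{lem}\label{lem:model}
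Let $M$ be simply connected and $k$-formal. Then $\mcc(M)^{op}$ is equivalent to the category $\mct_H$ of DG $H$-modules with finite dimensional cohomology, taken up to quasi-isomorphism. Every object of $\mct_H$ is represented by a finite dimensional DG module $V$ with $dV \subseteq \mfm V$.
\end{lem}

\begin{proof}
Since $H^0 = k$ and $H^1 = 0$, an object of $\mct_H$ has a minimal semifree resolution $P$, built by attaching generators in increasing degree. It is bounded below, is finite dimensional in each degree, and satisfies $dP \subseteq \mfm P$. Choose $e$ with $H^{>e}(P) = 0$, and a complement $C$ to the cocycles in $P^e$. Then $C \oplus P^{>e}$ is an acyclic DG submodule, and we let $V$ be the quotient of $P$ by it.

The $\mfm$-adic filtration shows that $V$ lies in the thick subcategory generated by $k$. This subcategory therefore equals $\mct_H$, which gives the first statement.
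\end{proof}

The next lemma is well known. We include the argument since we need it in all characteristics.

\begin{lem}\label{lem:formal}
If $M$ is simply connected and $H = k[x]/(x^h)$ with $h \geq 2$, then $M$ is $k$-formal.
\end{lem}

\begin{proof}
Let $q = |x| \geq 2$. The map $k[x] \to H$ is surjective, and is bijective in degrees below $hq$. For $e = hq, hq+1, \ldots$ in turn, freely adjoin associative generators of degree $e-1$ whose differentials represent a basis of the cohomology in degree $e$, and send them to zero in $H$. All generators have degree at least two, so this step kills the cohomology in degree $e$ and does not change it in lower degrees. In the limit we obtain a quasi-isomorphism $B \to H$.

Now send $x$ to a cocycle of $A$ representing it. Since $H^e(A) = 0$ for $e \geq hq$, this extends over all the other generators to a map $B \to A$. It is a quasi-isomorphism because both cohomology algebras are $k[x]/(x^h)$.
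\end{proof}

By the Eilenberg--Zilber theorem, a finite product of $k$-formal finite complexes is $k$-formal.

\subsection{Truncations}

Since $R$ is nonnegatively graded, every module $Y$ sits in a functorial triangle
\begin{equation*}
\Sigma^{-1} \tau_{<m} Y \stackrel{\partial}{\longrightarrow} \tau_{\geq m} Y \longrightarrow Y \longrightarrow \tau_{<m} Y,
\end{equation*}
where $\tau_{\geq m} Y$ and $\tau_{<m} Y$ carry the homology of $Y$ in the indicated degrees. If $M$ is simply connected and $Y$ is perfect, then $\tau_{<m} Y$ is finite, so all terms are perfect.

We say that $G$ \emph{has cells in $[0,c]$} if it is a retract of a finitely generated semifree module with basis in degrees $0, \ldots, c$. Every perfect module has this property for some $c$ after a shift. For such $G$ we have $[\Sigma^i G, X] = 0$ whenever $H_s(X) = 0$ for $i \leq s \leq i + c$.

\begin{lem}\label{lem:trunc}
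Suppose $G$ has cells in $[0,c]$. If a map $v : \Sigma^i G \to \tau_{\geq m} Y$ becomes zero in $Y$, then it becomes zero in $\tau_{\geq m-c} Y$.
\end{lem}

\begin{proof}
If $i + c < m$ then $v = 0$. Otherwise $i \geq m - c$, so $[\Sigma^i G, \Sigma^{-1} \tau_{<m-c} Y] = 0$. The map $[\Sigma^i G, \tau_{\geq m-c} Y] \to [\Sigma^i G, Y]$ is then injective.
\end{proof}

\section{Dimensions of cotangent bundles}

We begin by recalling the definition of dimension and the ghost lemma. We then prove an upper bound for formal spaces and a lower bound from maps of nonzero degree, which together give Theorems \ref{thm:pairs} and \ref{thm:lower}. The last subsection proves Theorem \ref{thm:one}.

\subsection{Generators and ghosts}

Let $G$ be an object of a triangulated category $\mct$. Write $\gen{G}_1$ for the retracts of finite sums of shifts of $G$. Inductively, $\gen{G}_{i+1}$ consists of the retracts of extensions of an object of $\gen{G}_1$ by an object of $\gen{G}_i$.

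\begin{defn}
The \emph{generation time} $t(G)$ is the least $d$ such that $\mct = \gen{G}_{d+1}$, or $\infty$ if there is none. The \emph{Rouquier dimension} $\Rdim \mct$ is the minimum of $t(G)$ over all $G$. A morphism $g$ is a \emph{$G$-ghost} if $g v = 0$ for every morphism $v$ from a shift of $G$ to the source of $g$.
\end{defn}

The dimension is unchanged on passing to the opposite category. All of our lower bounds rest on the following fact \cite[Lemma 4.11]{Rouquier}.

\begin{lem}[Ghost lemma]
If some composite of $d$ $G$-ghosts in $\mct$ is nonzero, then $t(G) \geq d$.
\end{lem}

\subsection{Filtrations and upper bounds}

In this subsection $M$ is simply connected and $k$-formal. Let $J \subset H$ be a homogeneous ideal with $H/J = k[x]/(x^h)$, and put
\begin{equation*}
G_J = \bigoplus_{i=1}^{h} k[x]/(x^i) \in \mct_H.
\end{equation*}

\begin{lem}\label{lem:layers}
Let $V = V_0 \supseteq V_1 \supseteq \cdots \supseteq V_{t+1} = 0$ be graded $H$-submodules of a finite dimensional DG module $V$. If $dV_i \subseteq V_{i+1}$ and $J V_i \subseteq V_{i+1}$ for all $i$, then $V \in \gen{G_J}_{t+1}$.
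\end{lem}

\begin{proof}
Each $V_i / V_{i+1}$ is a finite dimensional graded $k[x]/(x^h)$-module with zero differential. It is a sum of shifts of cyclic modules, and so lies in $\gen{G_J}_1$.
\end{proof}

For $J = 0$ the lemma applies to the filtration of $V$ by its cocycles. In general we use Deligne's d\'ecalage \cite{Deligne} of the $J$-adic filtration.

\begin{prop}\label{prop:upper}
If $J^{s+1} = 0$, then $\Rdim \mcc(M) \leq s+1$.
\end{prop}

\begin{proof}
Let $V$ be as in Lemma \ref{lem:model}. Put $V_0 = V$ and, with $J^0 = H$,
\begin{equation*}
V_{i+1} = \{ v \in J^i V : dv \in J^{i+1} V \}, \qquad i \geq 0.
\end{equation*}
Since $d(av) = \pm a\, dv$ for homogeneous $a \in H$, each $J^i V$ is a subcomplex and each $V_i$ is an $H$-submodule. We have $V_{i+2} \subseteq J^{i+1} V \subseteq V_{i+1}$ for $i \geq 0$. So the $V_i$ decrease, $V_{s+2} = 0$ and $J V_0 \subseteq V_1$. Also $dV_0 \subseteq V_1$ because $d^2 = 0$.

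Let $v \in V_{i+1}$ and $a \in J$. Then $dv$ is a cocycle in $J^{i+1} V$, so $dv \in V_{i+2}$. Moreover $av \in J^{i+1} V$ and $d(av) \in J^{i+2} V$, so $av \in V_{i+2}$. Lemma \ref{lem:layers} now gives $V \in \gen{G_J}_{s+2}$. Hence $t(G_J) \leq s+1$.
\end{proof}

\begin{eg}\label{eg:mono}
Suppose $M$ is simply connected and $H = k[x]/(x^h)$ with $h \geq 2$, as for $\CP^{h-1}$ or $\mathbb{HP}^{h-1}$. By Lemma \ref{lem:formal} we may apply the proposition with $J = 0$. Thus $\Rdim \mcc(M) \leq 1$, whereas $\cupl_k(M) = h - 1$.
\end{eg}

\begin{eg}\label{eg:ci}
Let $k = \C$ and let $M$ be a smooth projective complete intersection of complex dimension $n \geq 2$. It is simply connected, and is formal by \cite{DGMS}. By the Lefschetz theorems, $H = k[x]/(x^{n+1}) \oplus P$, where $x$ is the hyperplane class and $P \subseteq H^n$ is the primitive cohomology. In particular $\cupl_k(M) \geq n$. We claim that $\Rdim \mcc(M) \leq 2$.

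If $P = 0$ this follows from the previous example. Otherwise take $J = P \oplus k x^n$, so that $xJ = 0$ and $\mfm J = k x^n$. Given $V$ as in Lemma \ref{lem:model}, put
\begin{equation*}
V_0 = V, \qquad V_1 = \mfm V = xV + PV, \qquad V_2 = xV \cap \ker d, \qquad V_3 = 0.
\end{equation*}
The conditions of Lemma \ref{lem:layers} are immediate for $V_0$ and $V_2$. We have $d(x^n V) \subseteq x^n \mfm V = 0$, so $x^n V \subseteq V_2$. It follows that $J V_1 = x^n V \subseteq V_2$ and $d(PV) \subseteq P \mfm V \subseteq V_2$. Finally $d(xV) \subseteq V_2$. Hence $V \in \gen{G_J}_3$, which proves the claim.
\end{eg}

\subsection{Maps of nonzero degree}

We first treat products of spheres. The argument is the one used for regular rings by Olander \cite{Olander} and Letz \cite{Letz}, which refines the method of Koszul objects in \cite{BIKO}.

\begin{lem}\label{lem:spheres}
If $N = S^{n_1} \times \cdots \times S^{n_d}$ with all $n_i \geq 1$, then $\Rdim \mcc(N) \geq d$.
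\end{lem}

\begin{proof}
By the Bott--Samelson and Eilenberg--Zilber theorems, we may take $R$ to be the graded tensor product, with zero differential, of the algebras $k[u_i]$ with $|u_i| = n_i - 1$. When $n_i = 1$ the factor is $k[u_i^{\pm 1}]$. Put $z_i = u_i^2$ if $n_i \geq 2$ and $z_i = u_i - 1$ if $n_i = 1$. The $z_i$ are central of even degree, and $R$ is a finitely generated module over a noetherian central subalgebra $S$ containing them.

Fix $G \in \mcc(N)$. We choose integers $a_i \geq 1$ inductively, and let
\begin{equation*}
K_i = R \otimes \Lambda(e_1, \ldots, e_i), \qquad d e_j = z_j^{a_j},
\end{equation*}
be the Koszul DG module, with $K_0 = R$. The graded $S$-module $\bigoplus_s [\Sigma^s G, K_{i-1}]$ is finitely generated. So we may choose $a_i$ such that $z_i^{a_i - 1}$ kills all of its $z_i$-power torsion.

The module $K_i$ is the cone of $z_i^{a_i}$ on $K_{i-1}$. Let $\partial_i$ be the connecting map from $K_i$ to a shift of $K_{i-1}$. For any map $v$ from a shift of $G$ to $K_i$, the class $\partial_i v$ is killed by $z_i^{a_i}$, and hence by $z_i^{a_i - 1}$. Thus $z_i^{a_i - 1} \partial_i$ is a $G$-ghost.

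The composite of these $d$ ghosts is a map from $K_d$ to a shift of $R$ which sends $e_1 \cdots e_d$ to $\pm \prod_i z_i^{a_i - 1}$. As $R$ has zero differential, a null-homotopic map sends $e_1 \cdots e_d$ into the ideal $(z_1^{a_1}, \ldots, z_d^{a_d})$. This ideal does not contain $\prod_i z_i^{a_i - 1}$. Since $K_d$ is semifree, the composite is nonzero in $\mcc(N)$, and $t(G) \geq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $\mcc(M) = \gen{G}_{t+1}$, then $f_!$ takes $\mcc(M)$ into $\gen{f_! G}_{t+1}$. By Lemma \ref{lem:dense} the latter is all of $\mcc(N)$. This proves i).

For ii), let $n_i = |\alpha_i|$. The rational sphere $S^n_\Q$ is $K(\Q,n)$ for odd $n$. For even $n$ it is the homotopy fiber of the squaring map $K(\Q,n) \to K(\Q,2n)$. As $\alpha_i^2 = 0$, the class $\alpha_i$ is pulled back from a generator along some map $M \to S^{n_i}_\Q$. Now $S^{n_i}_\Q$ is a mapping telescope of self-maps of $S^{n_i}$ of nonzero degree, and $M$ is compact. So this map factors, up to homotopy, through a map $f_i : M \to S^{n_i}$, which pulls the fundamental class back to a nonzero rational multiple of $\alpha_i$.

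Since $\alpha_1 \cdots \alpha_d \neq 0$, the map $(f_1, \ldots, f_d)$ to the product of these spheres is nonzero on homology in the top degree of the target, over $\Q$ and hence over $k$. Now apply i) and Lemma \ref{lem:spheres}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Let $m = b - a + 1$. The manifold $M$ is $k$-formal by Lemma \ref{lem:formal}, and
\begin{equation*}
H = k[x, y_1, \ldots, y_{a-1}] / (x^{m+1}, y_1^2, \ldots, y_{a-1}^2).
\end{equation*}
Its cup length is $m + a - 1 = b$. The ideal $J = (y_1, \ldots, y_{a-1})$ satisfies $J^a = 0$, so $\Rdim \mcc(M) \leq a$ by Proposition \ref{prop:upper}. Collapsing the complement of a disc in $\CP^m$ gives a map $M \to S^{2m} \times (S^2)^{a-1}$ of degree one. By Theorem \ref{thm:lower} i) and Lemma \ref{lem:spheres}, we have $\Rdim \mcc(M) \geq a$.
\end{proof}

\subsection{Rouquier dimension one}

From now on $M$ is a closed simply connected manifold of dimension $n \geq 2$. We first show that a chain of ghosts which survives modulo finite modules can be lengthened by one. Here Lemma \ref{lem:trunc} takes the place of the bound on torsion in the proof of Lemma \ref{lem:spheres}.

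\begin{prop}\label{prop:extra}
Let $G \in \mcc(M)$, and let $Y_0 \to Y_1 \to \cdots \to Y_d$ be $G$-ghosts in $\mcc(M)$. If their composite $g$ does not factor through a finite module, then $t(G) \geq d+1$.
\end{prop}

\begin{proof}
We may assume that $G$ has cells in $[0,c]$. For an integer $m$, put $m_i = m - (i+1)c$ and $Z_i = \tau_{\geq m_i} Y_i$. Since $Y_0$ is perfect, we can take $m$ so large that $[Y_0, Z_d] = 0$. Consider the $d+1$ composites
\begin{equation*}
\Sigma^{-1} \tau_{<m} Y_0 \stackrel{\partial}{\longrightarrow} \tau_{\geq m} Y_0 \longrightarrow Z_0, \qquad Z_{i-1} \longrightarrow \tau_{\geq m_{i-1}} Y_i \longrightarrow Z_i \quad (1 \leq i \leq d).
\end{equation*}
In each case, a map from a shift of $G$ to the source becomes zero in the corresponding $Y_i$. By Lemma \ref{lem:trunc} it becomes zero in $Z_i$. So these are all $G$-ghosts.

Their composite is $h \partial$, where $h : \tau_{\geq m} Y_0 \to Z_d$ lifts the restriction of $g$ to $\tau_{\geq m} Y_0$. Suppose $h \partial = 0$. Then $h$ extends to a map $Y_0 \to Z_d$, so $h = 0$. It follows that $g$ vanishes on $\tau_{\geq m} Y_0$ and factors through the finite module $\tau_{<m} Y_0$, contrary to assumption. Thus $h \partial \neq 0$ and the ghost lemma applies.
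\end{proof}

It remains to find one ghost that does not factor through a finite module. We take the class of a first order deformation of a general member of a family, an idea that goes back to Oppermann \cite{Oppermann}. Let $j \geq 1$. A class $\phi \in H_j(R) = [\Sigma^j R, R]$ defines a triangle
\begin{equation*}
\Sigma^{-1} Y \stackrel{\pi}{\longrightarrow} \Sigma^j R \stackrel{\phi}{\longrightarrow} R \stackrel{\iota}{\longrightarrow} Y.
\end{equation*}
For any module $Z$ and any $y \in H_j(Z) = [\Sigma^j R, Z]$, the triangle shows that
\begin{equation}\label{eq:vanish}
y \pi = 0 \quad \text{if and only if} \quad y \in \phi \cdot H_0(Z).
\end{equation}
Given a second class $\psi \in H_j(R)$, we define
\begin{equation*}
\kappa_\psi = \iota \psi \pi : \Sigma^{-1} Y \to Y.
\end{equation*}

\begin{lem}\label{lem:general}
Suppose $k$ is uncountable. Let $G \in \mcc(M)$ and let $U \subseteq H_j(R)$ be a nonzero subspace. There is a nonzero $\phi \in U$ for which $\kappa_\psi$ is a $G$-ghost for all $\psi \in U$.
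\end{lem}

\begin{proof}
For each $i$, the map $\phi_* : [\Sigma^i G, \Sigma^j R] \to [\Sigma^i G, R]$ is a map of finite dimensional spaces depending linearly on $\phi \in U$. Its rank is maximal on a nonempty Zariski open subset of $U$. As $k$ is uncountable, some nonzero $\phi$ lies in all of these subsets.

For this $\phi$ we have $\psi_*(\ker \phi_*) \subseteq \im \phi_*$ for every $i$ and every $\psi \in U$. Indeed, let $\phi_* v_1, \ldots, \phi_* v_r$ be a basis of $\im \phi_*$, and suppose $\phi_* v = 0$ and $\psi_* v \notin \im \phi_*$. For all but finitely many $\lambda \in k^\times$, the vectors $(\phi + \lambda \psi)_* v_l$ together with $\psi_* v = \lambda^{-1} (\phi + \lambda \psi)_* v$ are linearly independent. This contradicts the maximality of $r$.

Now let $w : \Sigma^i G \to \Sigma^{-1} Y$. Then $\pi w \in \ker \phi_*$, so $\psi \pi w \in \im \phi_*$ and $\iota \psi \pi w = 0$.
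\end{proof}

The next two propositions cover fast and slow growth of the Betti numbers $b_j$ of $\Omega M$.

\begin{prop}\label{prop:fast}
Suppose $k$ is uncountable and $b_j \geq b_{j+2-n} + 2$ for some $j \geq 1$. Then $\Rdim \mcc(M) \geq 2$.
\end{prop}

\begin{proof}
Fix $G$ and choose $\phi$ by Lemma \ref{lem:general}, with $U = H_j(R)$. The space $H_0(Y)$ is spanned by $\iota$, so $\phi \cdot H_0(Y) = 0$. By \eqref{eq:vanish}, $\kappa_\psi$ vanishes only if $\iota \psi = 0$, that is, only if $\psi \in k \phi$. The maps $\kappa_\psi$ therefore form a subspace $W \subseteq [\Sigma^{-1} Y, Y]$ of dimension $b_j - 1$.

Let $F_m = \tau_{<m} \Sigma^{-1} Y$, and let $W_m \subseteq [\Sigma^{-1} Y, Y]$ be the image of $[F_m, Y]$. The subspaces $W_m$ increase with $m$. A map from $\Sigma^{-1} Y$ to a finite module factors through $F_m$ for large $m$. So $\bigcup_m W_m$ contains every map $\Sigma^{-1} Y \to Y$ which factors through a finite module. By the triangle $R \to Y \to \Sigma^{j+1} R$ and Lemma \ref{lem:finite},
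\begin{align*}
\dim W_m & \leq \dim [F_m, R] + \dim [F_m, \Sigma^{j+1} R] \\
& \leq \dim H_{-n}(F_m) + \dim H_{j+1-n}(F_m) \\
& \leq \dim H_{1-n}(Y) + \dim H_{j+2-n}(Y).
\end{align*}
For $s \leq j$ the space $H_s(Y)$ is a quotient of $H_s(R)$. Since $n \geq 2$, we obtain $\dim W_m \leq b_{j+2-n}$ for all $m$. Hence $\bigcup_m W_m$ has dimension less than $\dim W$, and some ghost $\kappa_\psi$ does not factor through a finite module. Proposition \ref{prop:extra} gives $t(G) \geq 2$.
\end{proof}

\begin{prop}\label{prop:slow}
Suppose $k$ is uncountable and $H_*(R)$ is free over a central polynomial subalgebra $k[\chi_1, \chi_2]$, with $\chi_1, \chi_2$ homogeneous of positive degree. Then $\Rdim \mcc(M) \geq 2$.
\end{prop}

\begin{proof}
Replacing $\chi_1$ and $\chi_2$ by powers, we may assume that they have the same even degree $j$. Fix $G$, choose $\phi$ by Lemma \ref{lem:general} with $U = k\chi_1 + k\chi_2$, and complete it to a basis $\phi, \psi$ of $U$. Then $H_*(Y) = H_*(R) / \phi H_*(R)$. This module is killed by $\phi$ and is free over $k[\psi]$. Write $\bar{1} \in H_0(Y)$ for the class of $1$.

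Since $\phi \psi \cdot \bar{1} = 0$, the map $R \to \Sigma^{-j} Y$ given by $\psi \cdot \bar{1}$ extends to a map $\theta : Y \to \Sigma^{-j} Y$. It acts on homology as multiplication by $\psi$. For $i \geq 0$, the composite
\begin{equation*}
\theta^i \kappa_\psi : \Sigma^{-1} Y \to \Sigma^{-ij} Y
\end{equation*}
equals $y \pi$, where $y = \psi^{i+1} \cdot \bar{1} \neq 0$. As $\phi \cdot H_*(Y) = 0$, it is nonzero by \eqref{eq:vanish}.

If $\kappa_\psi$ factored through a finite module $F$, then $\theta^i \kappa_\psi$ would vanish for large $i$, because $[F, \Sigma^{-ij} Y] = 0$ by Lemma \ref{lem:finite}. So it does not, and Proposition \ref{prop:extra} gives $t(G) \geq 2$.
\end{proof}

To see that these cases suffice, we quote the structure theory of loop space homology.

\begin{thm}\label{thm:cited}
Let $M$ be a simply connected finite complex whose numbers $b_j$ are bounded by a polynomial in $j$.
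\begin{itemize}
\item[i)] Suppose $k$ has characteristic zero. Then $H_*(R)$ is the enveloping algebra of $L = \pi_*(\Omega M) \otimes k$, and $L$ is finite dimensional \cite[\S\S 21, 33]{FHT}. Moreover $\dim L_{odd} \leq \dim L_{even}$. If equality holds, the minimal Sullivan model of $M$ can be chosen pure: its even generators are cocycles, and the differentials of its odd generators are polynomials in the even ones \cite{Halperin}, \cite[\S 32]{FHT}.
\item[ii)] Suppose $k$ has positive characteristic. Then $H_*(R)$ is a free module of finite rank over a central polynomial subalgebra on finitely many homogeneous generators \cite{FHLT, FHT91}. If the $b_j$ are bounded, then $H^*(M;k)$ is generated by at most one element \cite{McCleary}.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:one}]
There is a map $M \to S^n$ of degree one, so $\Rdim \mcc(M) \geq 1$ by Theorem \ref{thm:lower} i) and Lemma \ref{lem:spheres}. If $H^*(M;k)$ is generated by one element, equality holds by Example \ref{eg:mono}. This part is valid over any field.

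Conversely, suppose $\Rdim \mcc(M) = 1$. If $n = 2$ then $M = S^2$, so assume $n \geq 3$. By Proposition \ref{prop:fast}, we have $b_j \leq b_{j+2-n} + 1$ for all $j \geq 1$. Induction gives $b_j \leq j + 1$, so Theorem \ref{thm:cited} applies.

In positive characteristic, Proposition \ref{prop:slow} shows that the central polynomial subalgebra has at most one generator. The $b_j$ are then bounded, and $H^*(M;k)$ is generated by one element.

In characteristic zero, the Poincar\'e--Birkhoff--Witt theorem gives $\dim L_{even} \leq 2$, since otherwise $b_0 + \cdots + b_j$ would grow at least cubically. Suppose $\dim L_{even} = 2$. We claim that $L_{even}$ is central in $L$. It is abelian for degree reasons. If $\dim L_{odd} \leq 1$, then $[L_{even}, L_{odd}] = 0$, again for degree reasons. If $\dim L_{odd} = 2$, the minimal model is pure. Its even generators are dual to $L_{odd}$, and the bracket is dual to the quadratic part of the differential, so $[L_{even}, L_{odd}] = 0$ in this case too. This proves the claim. It follows that $H_*(R)$ is free over the central polynomial algebra on $L_{even}$, which contradicts Proposition \ref{prop:slow}.

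Since $H^n(M;k) \neq 0$ we have $L \neq 0$, and therefore $\dim L_{even} = 1$. The minimal model is then either $\Lambda(y)$ with $y$ odd, or $\Lambda(x,y)$ with $x$ even, $dx = 0$ and $dy = x^h$. In both cases $H^*(M;k)$ is generated by one element.
\end{proof}

\begin{eg}
Let $k = \C$ and let $M$ be a smooth complete intersection of complex dimension at least two. By Theorem \ref{thm:one} and Example \ref{eg:ci}, the dimension of $\mcc(M)$ is $1$ if the primitive cohomology vanishes and $2$ otherwise.
\end{eg}

\begin{eg}
Let $k$ be uncountable. Together with the bound $\Rdim \mcc(M) \leq \cat M$ of \cite{HHL}, Theorem \ref{thm:one} computes $\Rdim \mcc(M)$ for every closed simply connected manifold with $\cat M \leq 2$. For a closed simply connected four-manifold, the dimension is $1$ if $\dim H^2(M;k) \leq 1$ and $2$ otherwise.
\end{eg}

\end{document}
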